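\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathrm{F}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GO}{\mathrm{GO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf u}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\gen}[1]{\langle #1\rangle}

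\begin{document}

\title{A short $3$-local identification of $\F_4(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Parker and Stroth which recognizes $\F_4(2)$ and $\Aut(\F_4(2))$ from a $3$-centralizer.
\end{abstract}

\maketitle

\section{Introduction}

A finite simple group with a large $p$-subgroup, in the sense of Meierfrankenfeld, Stellmacher and Stroth \cite{MSS}, is as a rule a group of Lie type in characteristic $p$. The exceptions have to be recognized one at a time. One of them is $\F_4(2)$, which shares a Sylow $3$-subgroup with its subgroup $\PSL_4(3)$. Parker and Stroth identify this group from its $3$-local structure in \cite{PS}, and they apply the result in \cite{PS2}. The purpose of this article is to give a simpler proof of their identification. The hypothesis is the following.

\begin{definition}
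A group $X$ is called similar to a $3$-centralizer in a group of type $\PSU_6(2)$ or $\F_4(2)$ if
\begin{enumerate}
\item $F^*(X)$ is an extraspecial group of order $3^5$ with centre $Z(X)$; and
\item some normal subgroup of $X/F^*(X)$ is isomorphic to $\Q_8\times\Q_8$.
\end{enumerate}
\end{definition}

\begin{theorem}[Parker, Stroth]\label{MT}
Let $Z$ be a subgroup of order $3$ of a finite group $G$, and let $C_G(Z)$ be similar to a $3$-centralizer in a group of type $\PSU_6(2)$ or $\F_4(2)$. Assume that $F^*(C_G(Z))$ contains a $G$-conjugate of $Z$ other than $Z$. Then $G$ is isomorphic to $\F_4(2)$ or to $\Aut(\F_4(2))$.
\end{theorem}

The case in which $Z$ is weakly closed in $F^*(C_G(Z))$, but not in $C_G(Z)$, leads to $\PSU_6(2)$ and is treated in \cite{PS1}. An earlier $3$-local identification of $\F_4(2)$, by Finkelstein and Frohardt \cite{FF}, starts from a $3$-component $\Sp_6(2)$ and requires additional $2$-local assumptions.

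The only previous proof of Theorem~\ref{MT} known to us is the one in \cite{PS}. Its main task is to build two involution centralizers of shape $2^{1+6+8}.\Sp_6(2)$ inside the unknown group $G$. These are then shown to generate $\F_4(2)$ by means of a chamber system. We reverse the order. We obtain a subgroup $P\cong\F_4(2)$ before any involution centralizer of $G$ is known, from a subgroup $\Sp_8(2)$ and triality. The normalizer of $P$ visibly controls the $3$-local structure of $G$. Questions about the fusion of involutions can then be answered inside $P$, and arguments with dihedral groups show that $P$ is normal.

Apart from standard properties of known groups, the proof uses two results. One is Prince's characterization of $\Sp_6(2)$ \cite{Prince}, which \cite{PS} also uses. The other is the Curtis--Tits presentation, which takes the place of Tits' local approach to buildings \cite{Tits}. We do not need Goldschmidt's theorem on strongly closed abelian subgroups \cite{Gold}, Holt's theorem \cite{Holt}, the $2$-local theorem \cite[Theorem 3.1]{PR}, transfer, or the spin module for $\Sp_6(2)$, all of which enter \cite{PS}. No result of \cite{PS} is assumed.

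Section~2 contains the background. In Section~3 we show that $\F_4(2)$ and $\Aut(\F_4(2))$ are never strongly $3$-embedded. The counting there is modelled on the elementary theory of strongly embedded subgroups (compare \cite{Bender,Asch}). Sections~4, 5 and 6 determine the $3$-local structure of $G$. They follow the route of \cite[Sections 4--6]{PS}, with shorter arguments, and leave two candidates for the centralizer of an element of order $3$ which is not $3$-central. Section~7 removes one of them by means of a signalizer $\Gamma$. This subgroup, the argument for its invariance, and the idea of intersecting two such subgroups all come from \cite[Sections 7--9]{PS}, but we need neither the order nor the normalizer of $\Gamma$. In Section~8 the centre of $\Gamma$ supplies the one missing relation in a presentation of $\Sp_8(2)$, and a graph automorphism of $\Omega_8^+(2)$ does the same for $\F_4(2)$. Assembling such presentations from centralizers of elements of odd order is an established method; see \cite{FF,GG}. Section~9 completes the proof.

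All groups are finite. Our notation for particular groups and for extensions is close to that of \cite{Atlas}, and we keep the names of subgroups used in \cite{PS} where possible. By \emph{coprime generation} we mean the following fact: if an elementary abelian $3$-group $D\ne1$ acts on a $3'$-group $N$, then $N$ is generated by the subgroups $C_N(D_0)$ with $|D:D_0|=3$.

\section{Preliminaries}

Let $V$ be a non-degenerate symplectic space over $\GF(2)$. We write $t_v$ for the transvection with centre $v$. A totally isotropic subspace $U=\gen{u,u'}$ of dimension $2$ determines the \emph{Siegel involution} $s_U=t_ut_{u'}t_{u+u'}$. If $W\le V$ is non-degenerate, then $\Sp(W)$ is understood to act trivially on $W^\perp$. Our first three lemmas collect standard facts about small classical groups; see \cite{Atlas,Taylor}.

\begin{lemma}\label{sp4}
There is an isomorphism $\Sp_4(2)\to\Sym(6)$ which maps the transvections to the transpositions. Three disjoint transpositions correspond to a triple $t_u,t_{u'},t_{u+u'}$. The outer automorphism group has order $2$ and is generated by the graph automorphism, which exchanges transvections and Siegel involutions. The group $O_2(C_{\Sp_4(2)}(s_U))$ acts trivially on $U$.
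\end{lemma}

\begin{lemma}\label{sp6three}
Let $\dim V=6$ and let $I\le\Sp(V)$ be elementary abelian of order $27$.
\begin{enumerate}
\item We have $V=V_1\perp V_2\perp V_3$ with $N_{\Sp(V)}(I)=\Sp(V_1)\wr\Sym(3)$. This group has three orbits on the subgroups $y\le I$ of order $3$. They have length $3$, $6$, $4$, and $\dim[V,y]=2$, $4$, $6$ respectively.
\item Let $\omega(v)$ be the number of non-zero components of $v$, taken modulo $2$. Then $\omega$ is the only $I$-invariant quadratic form associated with the symplectic form. Its isometry group $E^\circ\cong\OO_6^-(2)\cong\Aut(\SU_4(2))$ contains $N_{\Sp(V)}(I)$, and contains $t_v$ exactly when $\omega(v)=1$. The subgroup $(E^\circ)'\cong\PSp_4(3)$ has index $2$ and contains no transvection.
\item Let $y\le\Sp(V)$ have order $3$. If $\dim[V,y]=2$, then $C_{\Sp(V)}(y)=y\times\Sp(C_V(y))$. Otherwise $C_{\Sp(V)}(y)$ is soluble. In $E^\circ$ all centralizers of elements of order $3$ are soluble.
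\item If $y\le I$ has order $3$ and $[V,y]=V$, then $C_{\Sp(V)}(y)\cong3^{1+2}_+{:}\SL_2(3)$ is a maximal subgroup of $(E^\circ)'$ with centre $y$. In particular, the four such centralizers generate $(E^\circ)'$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{sp6two}
Let $E$ be $\Sp_6(2)$ or $\OO_6^-(2)$. Then $Z(E)=1$ and $\Out(E)=1$, and the following hold.
\begin{enumerate}
\item The centralizer in $E$ of a transvection of $E$ is $2^5{:}\Sym(6)$ or $2\times\Sym(6)$ respectively.
\item Let $s=s_U\in E$ and $\Theta=O_2(C_E(s))$. Then $\Theta'=\gen s$, and the action on $U$ and on $U^\perp/U$ identifies $C_E(s)/\Theta$ with $\Sym(3)\times\Sym(3)$. If $E=\OO_6^-(2)$, then $|\Theta|=2^5$. If $E=\Sp_6(2)$, then $Z(\Theta)=C_E(U^\perp)$.
\end{enumerate}
\end{lemma}

\begin{theorem}[Prince {\cite[Theorem 2]{Prince}}]\label{prince}
Let $d$ be an element of order $3$ of a finite group $X$ such that $C_X(d)$ is isomorphic to the centralizer of a $3$-central element of order $3$ in $\PSp_4(3)$. Assume that $d$ is conjugate to $d^{-1}$, and that the elementary abelian subgroup of order $27$ of a Sylow $3$-subgroup of $C_X(d)$ normalizes no non-trivial $3'$-subgroup of $X$. Then $|X:C_X(d)|=2$, or $X\cong\OO_6^-(2)$, or $X\cong\Sp_6(2)$.
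\end{theorem}

In a Chevalley group over $\GF(2)$ we denote the involution belonging to a root $\alpha$ by $u_\alpha$, and we put $\bu_\alpha=(u_\alpha,u_{-\alpha})$ and $G_\alpha=\gen{\bu_\alpha}\cong\Sym(3)$. Let $\alpha_1,\dots,\alpha_n$ be the simple roots. A \emph{system} of the given type in a group $G$ is a sequence $(\bg_1,\dots,\bg_n)$ of ordered pairs of involutions such that, for all $i\ne k$, the assignment $\bu_{\alpha_i}\mapsto\bg_i$, $\bu_{\alpha_k}\mapsto\bg_k$ extends to a homomorphism $\gen{G_{\alpha_i},G_{\alpha_k}}\to G$.

\begin{theorem}[Curtis, Tits]\label{CT}
If $(\bg_1,\dots,\bg_4)$ is a system of type $\mathrm C_4$ or $\F_4$ in $G$, then $\bu_{\alpha_i}\mapsto\bg_i$ extends to an embedding of $\Sp_8(2)$, respectively $\F_4(2)$, into $G$.
\end{theorem}

\begin{proof}
The homomorphism exists by \cite{Curtis} or \cite[Theorem 2.9.3]{GLS3}. See also \cite[Section 1]{Allcock}, where it is explicit that $\GF(2)$ is no exception. It is injective because both groups are simple.
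\end{proof}

A hyperbolic basis $e_{\pm1},\dots,e_{\pm n}$ of $V$ gives root elements $u_{\pm2\eps_i}=t_{e_{\pm i}}$ and $u_{\pm\eps_i\pm\eps_k}=s_{\gen{e_{\pm i},e_{\pm k}}}$ of $\Sp(V)$. With the simple roots $\eps_1-\eps_2,\dots,\eps_{n-1}-\eps_n,2\eps_n$, it therefore gives a system of type $\mathrm C_n$ which generates $\Sp(V)$. The graph automorphism of $\F_4(2)$ reverses the diagram. So $(\bg_1,\bg_2,\bg_3,\bg_4)$ is a system of type $\F_4$ as soon as $(\bg_1,\bg_2,\bg_3)$ and $(\bg_4,\bg_3,\bg_2)$ are systems of type $\mathrm C_3$ and $\bg_1$ commutes with $\bg_4$.

The conjugates of the elements $u_\alpha$ in $\F_4(2)$ are called \emph{root involutions}.

\begin{lemma}\label{f4}
Let $P=\F_4(2)$. Then $|\Out(P)|=2$ and the following hold.
\begin{enumerate}
\item Every involution of $\Aut(P)$ commutes with an element of order $3$. Every element of order $3$ lies in an abelian subgroup of order $3^4$.
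\item Let $r$ be a root involution, $K_0=C_P(r)$ and $A=Z(O_2(K_0))$. Then $K_0=C_{\Aut(P)}(r)$, and $A$ is elementary abelian of order $2^7$. The group $K_0/O_2(K_0)$ acts faithfully on $A$ as the full orthogonal group $\OO_7(2)$, and so on $A/\gen r$ as $\Sp_6(2)$. The non-zero singular vectors of $A$ are root involutions, and every coset of $\gen r$ in $A$ contains one singular vector.
\item Any two root involutions commute with a common element of order $3$.
\item Every other involution $w\in P$ is in exactly one way a product of a long and a short root involution. Moreover $C_P(w)$ contains a fours group whose involutions are all root involutions.
\end{enumerate}
\end{lemma}

\begin{proof}
For the classes and centralizers see \cite{AS,Atlas,Shinoda}. The outer involutions have centralizer $2\times{}^2\F_4(2)$. An element of order $3$ is $3$-central or has centralizer $3\times\Sp_6(2)$. These facts and the centralizers of the inner involutions give (i). In (ii), take $r=u_\alpha$ with $\alpha$ long. Then $A$ is generated by $r$ and the six $u_\beta$ with $\beta$ short and at $45^\circ$ to $\alpha$. It is the unipotent radical of the centralizer of the transvection $r$ in a subgroup $\Sp_8(2)$, which is the orthogonal module as described.

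By the Bruhat decomposition any pair of root involutions is conjugate to a pair $(u_\alpha,u_\beta)$. Some root $\gamma$ is orthogonal to both $\alpha$ and $\beta$, and in characteristic $2$ the group $G_\gamma$ centralizes $u_\alpha$ and $u_\beta$. This is (iii).

Let $r=u_{\eps_1+\eps_2}$, a long root involution with $69615$ conjugates. The two classes of non-root involutions are represented by $ru_{\eps_1}$ and $ru_{\eps_3}$, and have sizes $69615\cdot63$ and $69615\cdot5040$. The orbits of $C_P(r)$ on short root involutions correspond to the angles $45^\circ$, $90^\circ$, $135^\circ$. They have lengths $63$, $5040$, $64512$, and just the first two commute with $r$. This proves the first part of (iv). For the second take $\gen{r,u_{\eps_1+\eps_3}}$.
\end{proof}

\section{Strong $3$-embedding and $\F_4(2)$}

This section does not use the hypothesis of Theorem~\ref{MT}, and its notation is local to it. We prove the result with which the identification will end.

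\begin{theorem}\label{embed}
Let $P\cong\F_4(2)$ be a subgroup of a finite group $G$ with $C_G(P)=1$, and put $H=N_G(P)$. If $H\cap H^g$ is a $3'$-group for every $g\in G\setminus H$, then $G=H$.
\end{theorem}

Assume the hypothesis of Theorem~\ref{embed}. Note that $H$ embeds in $\Aut(P)$.

\begin{lemma}\label{control}
\begin{enumerate}
\item If $U$ and $U^g$ are subgroups of $H$, each centralizing an element of order $3$ of $H$, then $g\in C_G(U)H$.
\item If $N\le G$ is normalized by an elementary abelian subgroup $D\le H$ of order $9$, and $N\cap H$ is a $3'$-group, then $N\le H$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $H$ contains the normalizer of each of its non-trivial $3$-subgroups. Hence it contains every $3$-subgroup of $G$ which it meets non-trivially. In (i), therefore, $H$ contains Sylow $3$-subgroups $T$ of $C_G(U)$ and $T^*$ of $C_G(U^g)$. There is $c\in C_G(U)$ with $T^{cg}=T^*$, and then $cg\in H$. In (ii), $H$ contains a Sylow $3$-subgroup of $ND$. So $N$ is a $3'$-group and coprime generation applies.
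\end{proof}

Fix a root involution $r\in P$. Put $K=C_G(r)$, $K_0=K\cap H=C_P(r)$ and $A=Z(O_2(K_0))$.

\begin{lemma}\label{closed}
If $a\in A$, $g\in K$ and $a^g\in H$, then $a^g\in A$. Moreover $N_K(A)=K_0$.
\end{lemma}

\begin{proof}
Multiplying by $r$ if necessary, we may assume that $a$ is a non-zero singular vector, and so a root involution. By Lemmas~\ref{f4}(i) and \ref{control}(i), $a^g$ is a root involution of $P$. By Lemma~\ref{f4}(iii) we may now apply Lemma~\ref{control}(i) to $\gen{r,a}$. Thus $a^g=a^h$ for some $h\in K_0$, and $a^g$ is a singular vector of $A$.

In particular $N_K(A)$ preserves the quadratic form on $A$, so $N_K(A)=C_K(A)K_0$. Finally $C_K(A)\cap H=O_2(K_0)$, and so $C_K(A)\le H$ by Lemma~\ref{control}(ii).
\end{proof}

\begin{lemma}\label{rootcent}
We have $C_G(r)\le P$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{closed} there is $g\in K$ with $A^g\ne A$. Choose $g$ so that $A_0=A\cap A^g$ has maximal order, and put $Y=C_K(A_0)$. Let $\mathcal A$ be the set of subgroups $A^k/A_0$ of $Y/A_0$ with $k\in K$ and $A_0\le A^k$, and let $\mathcal D$ be the set of their involutions. By maximality, each $a\in\mathcal D$ lies in a unique member $M(a)$ of $\mathcal A$. If $a^b\in M(a)$, then $b$ normalizes $M(a)$. So Lemma~\ref{closed} gives
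\begin{equation}\label{star}
a,b\in\mathcal D\text{ and }a^b\in M(a)\quad\Longrightarrow\quad b\in M(a).
\end{equation}

Fix $a\in\mathcal D$ and let $b\in\mathcal D\setminus M(a)$. Then $ab$ has odd order. Indeed, if $w$ were an involution in $\gen{ab}$, then $aw$ and $bw$ would lie in $\mathcal D$, and \eqref{star} would give $w\in M(a)\cap M(b)$.

By \eqref{star}, $b\mapsto a^b$ maps $\mathcal D\setminus M(a)$ to itself. We claim that this map is injective. If $a^b=a^c$, then $d=bc$ is centralized by $a$ and inverted by $b$. Since $a$ and $b$ are conjugate in $\gen{a,b}$, also $b$ centralizes $d$. So $b$ and $c$ commute, and $d\in M(b)$. As $d$ commutes with $a\notin M(b)$, \eqref{star} forces $d=1$. This proves the claim, and so the map is bijective.

Take $a\in A^g/A_0$. Every involution of $A/A_0$ then has the form $a^b$ with $b\in\mathcal D$, and such an element $b$ exchanges $A$ and $A^g$. Taking products of two of these elements, we see that $N_Y(A)\cap N_Y(A^g)$ is transitive on the involutions of $A/A_0$. This group lies in the $3'$-group $H\cap H^g$. Hence $3$ does not divide $|A/A_0|-1$, and $A/A_0$ has odd dimension.

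The subspace $W=A_0/\gen r$ of the symplectic space $A/\gen r$ therefore has odd dimension too, and there is $0\ne v\in W\cap W^\perp$. The group $N_Y(A)=Y\cap H$ fixes $v$, so it normalizes the proper subspace $v^\perp/W$ of $A/A_0$. Transitivity yields $W=v^\perp$. But then $Y\cap H$ is a $2$-group, while $Y$ is normalized by the stabilizer of $v$ in $K_0$, whose Sylow $3$-subgroups are elementary abelian of order $9$. Now Lemma~\ref{control}(ii) gives $A^g\le Y\le H$, contrary to Lemma~\ref{closed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{embed}]
Suppose that $G\ne H$. Let $G$ act on the right cosets of $H$. Write $\alpha$ for the coset $H$, and $P_\gamma=P^g$ for $\gamma=Hg$. By Lemmas~\ref{f4}(i) and \ref{control}(i), $H$ controls the $G$-fusion of its involutions, and the centralizer of an involution of $P$ is transitive on its fixed points. So by Lemma~\ref{rootcent} a root involution of $P_\gamma$ fixes only $\gamma$.

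Take a root involution of $P$ and a non-root involution of $P_\beta$, where $\beta\ne\alpha$. They are not conjugate, so some involution commutes with both, and this involution lies in $P$. If every involution of $P$ had a single fixed point, it would fix $\beta$ as well as $\alpha$, which is absurd. Hence some involution $w\in P$ has a fixed point set $\Delta$ with $|\Delta|>1$.

For $\gamma\in\Delta$ the element $w$ is a non-root involution of $P_\gamma$. Its two factors from Lemma~\ref{f4}(iv) induce the same involution $\iota_\gamma$ on $\Delta$, and $\gamma$ is the only fixed point of $\iota_\gamma$. By uniqueness of the factorization, $\iota_\gamma^c=\iota_{\gamma c}$ for all $c\in C_G(w)$. Thus the $\iota_\gamma$ are permuted by one another, and no two of them commute.

Let $s$ be a root involution in $C_P(w)$ and let $\alpha\ne\beta\in\Delta$. Then $\beta s\ne\beta$, and by the last paragraph $\gen{\iota_\beta,\iota_{\beta s}}$ is dihedral of twice odd order. Exactly one of its involutions exchanges the two generators, and it has the form $\iota_\gamma$. As $s$ also exchanges the generators, $s$ centralizes $\iota_\gamma$ and so fixes $\gamma$. Hence $\gamma=\alpha$ and $\beta s=\beta\iota_\alpha$. Thus every root involution in $C_P(w)$ induces $\iota_\alpha$ on $\Delta$. This cannot hold for all three involutions of a fours group, and Lemma~\ref{f4}(iv) is contradicted.
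\end{proof}

\section{The structure of $C_G(Z)$}

For the rest of the article $G$ and $Z=\gen z$ are as in Theorem~\ref{MT}. Put $C=C_G(Z)$, $Q=F^*(C)$ and $\ov Q=Q/Z$. Then $Z=Z(Q)=C_C(Q)$, and $C/Q$ acts faithfully on the symplectic space $\ov Q$.

Choose $R\cong\Q_8\times\Q_8$ with $QR$ normal in $C$. Some involution in $Z(R)$ does not invert $\ov Q$. Its eigenspaces give a decomposition $\ov Q=\ov Q_1\perp\ov Q_2$, and $R$ induces the unique Sylow $2$-subgroup of $\SL(\ov Q_1)\times\SL(\ov Q_2)$. So $R=R_1\times R_2$, where $R_i\cong\Q_8$ is regular on the non-zero vectors of $\ov Q_i$ and centralizes the preimage $Q_{3-i}$ of $\ov Q_{3-i}$. It follows that $Q_i\cong3^{1+2}_+$ and that $C$ permutes $\{Q_1,Q_2\}$. Hence
$$C/Q\le\SL_2(3)\wr2.$$
Let $r_i$ be the involution of $R_i$.

By hypothesis there is a conjugate $Y\le Q$ of $Z$ with $Y\ne Z$. Put $Q^*=F^*(C_G(Y))$ and $N=Q\cap Q^*$. Then $N$ is abelian, since $N'\le Z\cap Y=1$. Also $Z=C_Q(Y)'\le N$, since $C_G(Y)/Q^*$ has abelian Sylow $3$-subgroups.

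\begin{lemma}\label{notinQi}
The only conjugate of $Z$ in $Q_i$ is $Z$.
\end{lemma}

\begin{proof}
Otherwise we may take $Y\le Q_1$, so that $Q_2R_2\le C_G(Y)$. As $r_2$ is the square of a $2$-element, its image in $C_G(Y)/Q^*\le\SL_2(3)\wr2$ lies in a normal $2$-subgroup. Hence the non-abelian group $Q_2=[Q_2,r_2]$ lies in $N$, a contradiction.
\end{proof}

\begin{notation}
By Lemma~\ref{notinQi}, $\ov Y=\gen{\ov a_1+\ov a_2}$ with $a_i\in Q_i\setminus Z$. Put $A_i=\gen{z,a_i}$, $A=A_1A_2$, $S=C_C(\ov A)$, $J=C_G(A)$ and $L=N_G(J)$.
\end{notation}

The group $S/Q$ induces transvections on each $\ov Q_i$, and $N_C(Q_1)=RS$. So $S$ is a Sylow $3$-subgroup of $C$. As $Z(S)=Z$, it is one of $G$. The six subgroups of order $3$ in $A$ which lie in neither $A_i$ are conjugate to $Y$ under $Q\gen{r_1}$. So $A$ contains exactly seven conjugates of $Z$.

\begin{lemma}\label{S}
We have $|S:Q|=3$ and $C_{\ov Q}(S)=\ov A$. Moreover $N$ is normal in $S$ and contains an element $n$ such that neither component of $\ov n$ lies in $\ov A$.
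\end{lemma}

\begin{proof}
Call $v\in\ov Q$ \emph{generic} if neither of its components lies in $\ov A$. For such $v$ the map $s\mapsto[v,s]$ embeds $S/Q$ in $\ov A$.

The group $W=C_{Q^*}(Z)$ has order $81$, centre $ZY$ and derived group $Y$. It is a $3$-subgroup of $C$ centralizing $\ov Y$, so $W\le S$. Also $W\cap Q=N$ and $[C_Q(Y),W]\le N$. Since $\ov{C_Q(Y)}=\ov Y^\perp$ contains a generic vector, $81/|N|\le|\ov N|$. As $N$ is abelian, it follows that $|N|=27$, and so $[N,W]=Y$.

Choose $n\in N$ and $w\in W$ with $[\ov n,w]=\ov a_1+\ov a_2$. Then $\ov n$ is generic and $w$ is non-trivial on both $\ov Q_i$, so $C_{\ov Q}(S)=\ov A$. Finally $S=QC_S(Y)$ normalizes $N$. Hence $S/Q$ embeds in $\ov N\cap\ov A=\ov Y$.
\end{proof}

\section{The structure of $N_G(J)$}

We show next that $J$ is an orthogonal space whose singular points are the conjugates of $Z$ in $J$.

\begin{lemma}\label{J}
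The group $J$ is elementary abelian of order $3^4$, with $J\cap Q=A$ and $C_G(J)=J$. It is the only abelian subgroup of its order in $S$, and $L$ controls $G$-fusion in $J$.
\end{lemma}

\begin{proof}
Clearly $J\le S$. The group $Q$ induces all nine automorphisms of $A$ which are trivial on $Z$ and on $\ov A$. So $S=QJ$, $J\cap Q=A$ and $|J:A|=3$. Therefore $J$ is abelian and $C_G(J)=J$.

If $B\le S$ is abelian of order $3^4$, then $S=QB$ and $|B\cap Q|=27$. Lemma~\ref{S} gives $B\cap Q=A$, and so $B=J$. By Burnside's argument $L$ now controls fusion in $J$. In particular $L$ does not normalize $Z$. The cubes in $J$ form a normal subgroup of $L$ of order at most $3$. It lies in $Z(S)=Z$ and so is trivial.
\end{proof}

We regard $J$ as a vector space over $\GF(3)$, and call its subgroups of order $3$ and $9$ \emph{points} and \emph{lines}.

\begin{lemma}\label{L}
There is a quadratic form $q$ of plus type on $J$ with the following properties.
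\begin{enumerate}
\item The singular points are the conjugates of $Z$ in $J$.
\item $J=\gen{z,j}\perp\gen{\rho_1}\perp\gen{\rho_2}$, where $j$ is singular, $A_i=\gen{z,\rho_i}$, $q(\rho_1)=-q(\rho_2)$, and $r_i$ induces the reflection in $\rho_i$.
\item $L$ preserves $q$ up to sign, and the subgroup $L_*$ preserving $q$ satisfies $L_*/J\cong\GO_4^+(3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{S}, every element of $J\setminus A$ has centralizer $A$ in $Q$. So $Q$ has three orbits of length $9$ on the points outside $A$, and $|Z^L|\in\{7,16,25,34\}$. This number divides $|\GL_4(3)|=2^9\cdot3^6\cdot5\cdot13$, so it is $16$.

The group $\gen{r_1,r_2}$ normalizes one of the nine conjugates of $Z$ in $J$ outside $A$, say $\gen j$. It centralizes $J/A\cong S/Q$, and hence $j$. Choose $\rho_i\in A_i\setminus Z$ and $b_i\in Q_i\setminus A_i$ inverted by $r_i$. Then $z,j,\rho_1,\rho_2$ is a basis of $J$, and $b_i$ fixes $z$ and $\rho_{3-i}$. We have $[j,b_i]\in A_i\setminus Z$. So, in additive notation and after adjusting the sign of $\rho_i$,
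$$j^{b_i}=j+\rho_i+c_iz,\qquad \rho_i^{b_i}=\rho_i+d_iz$$
with $d_i\neq0$. The equation $b_i^{r_i}=b_i^2$, applied to $j$, gives $c_i=-d_i$. Substitution now shows that $Q=A\gen{b_1,b_2}$ preserves
$$q(\lambda z+\mu j+\xi_1\rho_1+\xi_2\rho_2)=\lambda\mu+d_1\xi_1^2+d_2\xi_2^2 .$$
The element $n$ of Lemma~\ref{S} lies in $Ab_1^{\pm1}b_2^{\pm1}$, so $[j,n,n]=(d_1+d_2)z$. As $N$ is abelian and normal in $S$, we get $d_1=-d_2$. Hence $q$ has plus type. Its sixteen singular points are the seven conjugates of $Z$ in $A$ and the nine $Q$-conjugates of $\gen j$. This proves (i) and (ii).

In suitable coordinates $q=\lambda\mu+\xi\eta$, and one sees at once that a quadratic form vanishing on its singular points is a multiple of $q$. So $L$ preserves $q$ up to sign. Now $S/J$ is one of the sixteen Sylow $3$-subgroups of $\Omega_4^+(3)\cong\SL_2(3)\circ\SL_2(3)$, and $Z$ is its only fixed point. Since $|Z^L|=16$, the group $L/J$ contains all sixteen, and so contains $\Omega_4^+(3)$. The latter is transitive on the non-singular points of either type. By (ii), $L/J$ contains every reflection, and (iii) follows.
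\end{proof}

A non-singular point $\gen\rho$ has \emph{type} plus or minus according as $q(\rho)=1$ or $-1$. A \emph{tangent} is a line with exactly one singular point. Its other three points have a common type, the type of the tangent. Each singular point lies on one tangent of each type; for $Z$ these are $A_1$ and $A_2$.

Both $q$ and $-q$ have orthonormal bases. From these one reads off the following facts about a non-singular point $x$.
\begin{itemize}
\item The space $x^\perp$ contains three mutually perpendicular points of the type of $x$, six points of the opposite type and four singular points.
\item The points lying on tangents in $x^\perp$ are those of the last two kinds.
\item The lines of $x^\perp$ without a singular point are those joining two points of the first kind. The other two points of such a line are perpendicular and of the second kind.
\end{itemize}
By Witt's lemma, $C_{L_*}(x)$ is transitive on the eight non-zero singular vectors of $x^\perp$.

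\section{The centralizers of the non-singular points}

\begin{notation}
For a non-singular point $x$, let $X(x)$ be the group generated by the involutions of $L$ which induce the reflection in $x$, and put $E(x)=C_G(X(x))$. Put $x_i=\gen{\rho_i}$.
\end{notation}

The involutions in $Jr_i$ are the elements of $x_ir_i$. So $X(x_i)=x_i\gen{r_i}$, and in general $X(x)\cong\Sym(3)$ and $J\cap E(x)=x^\perp$. If $x$ and $y$ are perpendicular non-singular points, then $X(x)$ and $X(y)$ normalize each other and meet trivially. Thus $X(y)\le E(x)$.

\begin{lemma}\label{E}
For every non-singular point $x$ we have $C_G(x)=x\times E(x)$, with $E(x)\cong\OO_6^-(2)$ or $\Sp_6(2)$. Moreover $C_{E(x_i)}(Z)=Q_{3-i}R_{3-i}\gen j$ and $R_i\gen j\cong\SL_2(3)$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $x=x_1$. The element $j$ normalizes $C_{QR}(r_1r_2)=Z\times R$, and hence each $R_i$. So $R_i\gen j$ acts faithfully on $\ov Q_i$ as $\SL_2(3)$. The group $C_C(x)$ fixes $\ov a_1$ and therefore lies in $R_2S$. Since $C_S(x)=Q_2J$,
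$$C_C(x)=x\times Q_2R_2\gen j .$$
Here $R_2\gen j$ induces on $Q_2$ the centralizer of an involution in $C_{\Aut(Q_2)}(Z)\cong3^2{:}\SL_2(3)$. This determines the semidirect product $Q_2R_2\gen j$ up to isomorphism. The centralizer of a $3$-central element in $\PSp_4(3)$ has the same description.

We apply Theorem~\ref{prince} to $C_G(x)/x$ and the image $d$ of $z$. As $Z$ is the only conjugate of $Z$ in $A_1=Zx$, the centralizer of $d$ is $C_C(x)/x$. The action of $C_{L_*}(x)$ shows that $d$ has at least eight conjugates, among them $d^{-1}$. If $U$ is a $3'$-subgroup of $G$ normalized by $J$, then $[C_U(Z),A]\le U\cap Q=1$, so $C_U(Z)\le U\cap J=1$. By conjugation in $L$ the same holds for every singular point, and coprime generation by the line $ZY$ gives $U=1$. Thus $J/x$ normalizes no non-trivial $3'$-subgroup of $C_G(x)/x$. We conclude that $C_G(x)/x\cong\OO_6^-(2)$ or $\Sp_6(2)$.

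By Lemma~\ref{sp6two}, $r_1$ acts on this quotient as conjugation by an element of order at most $2$. That element centralizes the centralizer of $d$, so it lies in $\gen d$ and is trivial. As $r_1$ inverts $x$, coprime action gives $C_G(x)=x\times E(x)$.
\end{proof}

We apply Lemma~\ref{sp6three} to $I=x^\perp$ acting on the natural module $V=V_1\perp V_2\perp V_3$ of $E(x)$, and write $E^\circ(x)$ for the resulting subgroup $\OO_6^-(2)$ of $E(x)$.

\begin{lemma}\label{dictionary}
Let $x$ be a non-singular point and $y$ a point of $x^\perp$.
\begin{enumerate}
\item If $y$ has the type of $x$, then $X(y)=\Sp(V_i)$ for some $i$.
\item If $y$ has the opposite type, then the involutions of $X(y)$ are Siegel involutions.
\item If $y$ is singular, then $[V,y]=V$.
\end{enumerate}
Furthermore, the isomorphism type of $E(x)$ does not depend on $x$.
\end{lemma}

\begin{proof}
The group $N_{E(x)}(I)$ normalizes $J=x\times I$ and centralizes $x$, so it lies in $L_*$. Comparing orbit lengths, we find that $\dim[V,y]=2$, $4$, $6$ in the three cases. In (i) the transvections of $\Sp([V,y])$ induce the reflection in $y$. In (ii), say with $[V,y]=V_1+V_2$, this reflection is induced by an involution which exchanges $V_1$ and $V_2$ and centralizes $V_3$. Such an involution is a Siegel involution.

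Let $D$ be a line without singular points. It contains points of both types. For each point $x$ of $D$, part (i) and Lemma~\ref{sp6three}(iii) show that $C_G(D)$ is soluble exactly when $E(x)\cong\OO_6^-(2)$. The last assertion follows.
\end{proof}

\section{A signalizer in the centralizer of an involution}

In this section we construct a $2$-group normalized by $E^\circ(x)$, and use it to show that $E(x)\cong\Sp_6(2)$.

\begin{notation}
Let $x$ be a non-singular point, $r\in X(x)$ an involution, $I=x^\perp$ and $K=C_G(r)$. For a point or line $D$ of $I$ put $\theta(D)=O_2(C_K(D))$, and let
$$\Gamma=\Gamma(r)=\gen{\theta(y)\mid y\text{ a point of }I}.$$
\end{notation}

When dealing with one singular point $y$ of $I$, we may conjugate in $L_*$ and, if necessary, exchange the indices, so as to have $(x,r,y)=(x_1,r_1,Z)$. The tangent of $I$ through $y$ is then $A_2$.

\begin{lemma}\label{balance}
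Let $y$ be a point of $I$. Then $\theta(y)'\le\gen r$, and $\theta(Z)=R_i$ when $r=r_i$. If a $2$-subgroup $U$ of $C_K(y)$ is normalized by $I$, or by a tangent of $I$ through $y$, then $U\le\theta(y)$.
\end{lemma}

\begin{proof}
First let $(x,r,y)=(x_1,r_1,Z)$. Then $C_K(Z)\le N_C(Q_1)=QR\gen j$, so
$$C_K(Z)=(R_1\times Q_2R_2)\gen j .$$
We have $[U,A_2]\le U\cap Q=1$. So $U$ fixes $\ov a_2$ and lies in $R_1\times Q_2$, whence $U\le R_1$. In particular $\theta(Z)=R_1$.

Now let $y$ be non-singular. Then $C_K(y)=y\times C_{E(y)}(r)$, and we use Lemmas~\ref{dictionary} and \ref{sp6two} in $E(y)$. They give $\theta(y)'\le\gen r$.

Suppose that $x$ and $y$ have opposite types. Then $C_K(y)/\theta(y)\cong3\times\Sym(3)\times\Sym(3)$. The group $U$ is normalized by a singular point $y_0\le I\cap y^\perp$. This point has no non-zero fixed vector in the natural module of $E(y)$, so it projects non-trivially to both factors $\Sym(3)$. Hence it normalizes no non-trivial $2$-subgroup of the quotient.

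If $x$ and $y$ have the same type, then $y$ lies on no tangent of $I$. In this case $I$ maps onto a Sylow $3$-subgroup of $C_K(y)/\theta(y)\cong3\times\Sym(6)$, and this normalizes no non-trivial $2$-subgroup.
\end{proof}

\begin{lemma}\label{Gamma}
The group $\Gamma$ is a $2$-group normalized by $E^\circ(x)$, and $C_\Gamma(D)=\theta(D)$ for every point or line $D$ of $I$.
\end{lemma}

\begin{proof}
If $y$ is a point of a line $D\le I$, then Lemma~\ref{balance} gives $\theta(D)=C_{\theta(y)}(D)$. By coprime generation, applied to $I/y$ acting on $\theta(y)$, the group $\Gamma$ is generated by the $\theta(D)$ with $D$ a line. Any two lines $D,D'$ of $I$ share a point $y$, so $[\theta(D),\theta(D')]\le\theta(y)'\le\gen r$. Thus $\Gamma/\gen r$ is an abelian $2$-group. The statement about centralizers now follows from Lemma~\ref{balance}.

Take $(x,r)=(x_1,r_1)$ and $E=E(x)$. By construction $N_E(I)$ normalizes $\Gamma$, and it contains $Q_2$. Let $g\in C_E(Z)$. Then $\Gamma^g$ is a $2$-subgroup of $K$ normalized by $Q_2^g=Q_2$, and so by the tangent $A_2$. Coprime generation and Lemma~\ref{balance} give $\Gamma^g\le\Gamma$. By Lemma~\ref{sp6three}, $N_E(I)$ and $C_E(Z)$ generate $E^\circ(x)$.
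\end{proof}

\begin{lemma}\label{itssp6}
We have $E(x)\cong\Sp_6(2)$ for every non-singular point $x$.
\end{lemma}

\begin{proof}
Otherwise $E(x)=E^\circ(x)$ for all $x$. Put $\Gamma_i=\Gamma(r_i)$ and $\Lambda=\Gamma_1\cap\Gamma_2$. The line $D=\gen{z,j}=x_1^\perp\cap x_2^\perp$ acts on $\Lambda$, and $C_\Lambda(Z)=R_1\cap R_2=1$. Let $y$ be a non-singular point of $D$. It has the type of some $x_i$, so $C_\Lambda(y)\le C_{\Gamma_i}(y)=\gen{r_i}$ by Lemma~\ref{sp6two}(i). As $r_i$ centralizes $Z$, this gives $C_\Lambda(y)=1$. The group $X(y)\le E(x_1)\cap E(x_2)$ normalizes $\Lambda$ and exchanges the two singular points of $D$. So no point of $D$ has a non-trivial centralizer in $\Lambda$, and $\Lambda=1$.

Put $E=E(x_2)$ and $\Theta=O_2(C_E(r_1))$. Then $\Theta\le\Gamma_1\cap E$ and $R_2\le\Gamma_2\cap E(x_1)$. By Lemma~\ref{Gamma}, $[\Theta,R_2]\le\Lambda=1$. So $R_2$ is normalized by $\Theta\cap E'$, which has order at least $16$. It is also normalized by the maximal subgroup $C_E(Z)=Q_1R_1\gen j$ of $E'$, whose Sylow $2$-subgroups have order $8$. Hence the simple group $E'$ normalizes $R_2\cong\Q_8$, and therefore centralizes it. But $j\in E'$ does not centralize $R_2$.
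\end{proof}

\section{Constructing $\Sp_8(2)$ and $\F_4(2)$}

\begin{notation}
Let $p_1,p_2,p_3,p_4$ be the points spanned by an orthonormal basis of $J$. Put $X_i=X(p_i)$, $E_i=E(p_i)$ and $E_i^\circ=E^\circ(p_i)$. For $\{i,k,l,m\}=\{1,2,3,4\}$ put $B_{ik}=E_l\cap E_m$.
\end{notation}

By Lemma~\ref{dictionary}, the natural module of $E_m$ is the perpendicular sum of three planes $V_i^{m}$, $i\ne m$, with $X_i=\Sp(V_i^{m})$. Thus $B_{ik}=\Sp(V_i^{m}+V_k^{m})$. Whether we regard $B_{ik}$ in $E_l$ or in $E_m$, its transvections are the conjugates of the involutions of $X_i$. Also $B_{ik}$ is the group generated by the involutions of $C_G(p_lp_m)=p_lp_m\times B_{ik}$.

\begin{lemma}\label{commute}
We have $[B_{12},B_{34}]=1$.
\end{lemma}

\begin{proof}
Identify $B_{12}$ with $\Sym(6)$ so that $X_1=\Sym(\{1,2,3\})$ and $X_2=\Sym(\{4,5,6\})$. Put $r=(1\,2)$, $a=(3\,4)$, $t=(5\,6)$ and $\Gamma=\Gamma(r)$. Since $B_{12}=\gen{X_1,X_2,a}$, it suffices to show that $a$ centralizes $B_{34}$.

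We first find $Z(\Gamma)$. Let $\{k,l,m\}=\{2,3,4\}$ and $D=p_lp_m$, and put $\Upsilon_k=\theta(D)=O_2(C_{B_{1k}}(r))$. We claim that $\Upsilon_k\le Z(\theta(y))$ for each point $y$ of $D$. If $y$ has plus type, then $\theta(y)$ is abelian. If $y$ has minus type, then on the natural module of $E(y)$ the group $B_{1k}$ acts as $\Sp(W)$ for a non-degenerate $4$-space $W$, by Lemmas~\ref{dictionary}(i) and \ref{sp6three}(iii). There $r=s_U$ with $U\le W$. By Lemma~\ref{sp4}, $\Upsilon_k$ is trivial on $U+W^\perp=U^\perp$, and the claim follows from Lemma~\ref{sp6two}(ii). Coprime generation by $D$ now gives $\Upsilon_k\le Z(\Gamma)$.

Every other line of $I=p_2p_3p_4$ contains a singular point $y$, and $C_{Z(\Gamma)}(y)\le Z(\theta(y))=\gen r$. So coprime generation by $I$ yields $Z(\Gamma)=\Upsilon_2\Upsilon_3\Upsilon_4$. The element $t$ centralizes $\Upsilon_3\Upsilon_4\le E_2$, and $\Upsilon_2=\gen{r,(3\,4)(5\,6),(3\,5)(4\,6)}$. Therefore
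$$[Z(\Gamma),t]=[\Upsilon_2,t]=\gen{at}.$$
By Lemma~\ref{Gamma}, $C_{E_1^\circ}(t)$ centralizes $at$, and hence $a$.

Next, $C_{B_{23}}(t)$ centralizes $a$. Indeed, in the natural module of $E_4$ it fixes the centres of the transvections $r$ and $t$, and their sum is the centre of $a$. The same argument in $E_3$ shows that $C_{B_{24}}(t)$ centralizes $a$.

Now work in $E_1$. Write $t=t_{v_2}$, and let $v_3\in V_3^{1}$ and $v_4\in V_4^{1}$ be any non-zero vectors. The seven transvections with centres in $\gen{v_2,v_3,v_4}$ commute. Their product is $1$, because the vectors of an affine plane over $\GF(2)$ sum to zero. Those with centres $v_2$, $v_3$, $v_4$ and $v_2+v_3+v_4$ lie in $C_{E_1^\circ}(t)$. Those with centres $v_2+v_3$ and $v_2+v_4$ lie in $C_{B_{23}}(t)$ and $C_{B_{24}}(t)$. So $a$ commutes with six of the seven, and therefore with $t_{v_3+v_4}$. Thus $a$ commutes with every transvection of $B_{34}$.
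\end{proof}

\begin{lemma}\label{sp8}
The group $\Sigma=\gen{E_1,E_4}$ can be identified with $\Sp(V)$, where $V=V_1\perp V_2\perp V_3\perp V_4$ has dimension $8$, so that $X_i=\Sp(V_i)$ and $E_i=\Sp(V_i^\perp)$ for all $i$.
\end{lemma}

\begin{proof}
The natural $B_{23}$-modules $V_2^{1}+V_3^{1}$ and $V_2^{4}+V_3^{4}$ have the same transvections. By Lemma~\ref{sp4} we may identify them, and then $V_i^1=V_i^4$ for $i=2,3$. Drop the superscripts, form $V$, and choose a basis $e_{\pm i}$ of each $V_i$.

These bases give a system $(\bg_2,\bg_3,\bg_4)$ of type $\mathrm C_3$ in $E_1$. They also give one in $E_4$, which begins with $\bg_1,\bg_2$ for the same pair $\bg_2$. The pair $\bg_1$ lies in $B_{12}$, while $\bg_3$ and $\bg_4$ lie in $B_{34}$. By Lemma~\ref{commute}, $(\bg_1,\bg_2,\bg_3,\bg_4)$ is a system of type $\mathrm C_4$. The embedding $\Sp(V)\to G$ of Theorem~\ref{CT} agrees with the given identifications of $E_1=\gen{\bg_2,\bg_3,\bg_4}$ and of $E_4=\gen{\bg_1,B_{23}}$. So $X_i=\Sp(V_i)$ for all $i$. Then $\Sp(V_i^\perp)\le E_i$, and the two groups have the same order.
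\end{proof}

For $v\in V$ let $\omega(v)$ be the number of non-zero components of $v$ modulo $2$. This is a quadratic form of plus type. Put $\Omega=\Omega(V,\omega)\cong\Omega_8^+(2)$. The next lemma shows that triality is realized in $G$.

\begin{lemma}\label{triality}
Conjugation gives an isomorphism $N_G(\Omega)\cong\Aut(\Omega)$.
\end{lemma}

\begin{proof}
Let $\Omega_0$ be generated by the four groups $(E_i^\circ)'$. It is perfect, contains $J$, and is normalized by $X=X_1X_2X_3X_4$. The group $\Omega_0X$ contains each $E_i^\circ$. A non-singular vector of $V$ has a zero component, so $\Omega_0X$ contains all the transvections of $\OO(V,\omega)$, and these generate $\OO(V,\omega)$. It follows that $\Omega_0=\Omega$.

A singular point $y$ of $J$ is perpendicular to exactly one $p_i$. The plus tangent through $y$ is then $yp_i$, and $C_G(yp_i)=p_i\times C_{E_i}(y)$. So Lemma~\ref{sp6three}(iv) gives
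$$\Omega=\gen{C_G(T)\mid T\text{ a tangent of plus type}}.$$
Hence $L_*$ normalizes $\Omega$.

We have $C_G(\Omega)\le C_G(J)=J\le\Omega$, so $C_G(\Omega)=1$ and $N_G(\Omega)/\Omega$ embeds in $\Out(\Omega)\cong\Sym(3)$. The subgroup $\OO(V,\omega)/\Omega$ has order $2$. Moreover $L_*\not\le\Sigma$, since $N_\Sigma(J)=\Sp(V_1)\wr\Sym(4)$ permutes the four points $p_i$, whereas $L_*$ is transitive on the twelve plus points. So the embedding is onto.
\end{proof}

\begin{lemma}\label{P}
The group $P=\gen{E(x)\mid x\text{ a non-singular point}}$ is isomorphic to $\F_4(2)$.
\end{lemma}

\begin{proof}
Choose a new hyperbolic basis of $V$ consisting of $\omega$-singular vectors, and use it to define the root elements $u_\alpha$ of $\Sigma$. Put
\begin{gather*}
\alpha_1=\eps_1-\eps_2,\quad\alpha_2=\eps_2-\eps_3,\quad\alpha_3=\eps_3-\eps_4,\quad\alpha_4=2\eps_4,\\
\beta=\eps_3+\eps_4,\quad\delta=\eps_1+\eps_2 .
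\end{gather*}
The short root elements are the root elements of $\Omega$. Their roots form a system of type $\mathrm D_4$ with simple roots $\alpha_1,\alpha_2,\alpha_3,\beta$, central node $\alpha_2$ and highest root $\delta$. By Lemma~\ref{triality} there is an involution $\sigma\in G$ which induces the graph automorphism exchanging $\alpha_1$ and $\beta$. Thus $G_{\alpha_1}^\sigma=G_\beta$, and $\sigma$ centralizes $G_{\alpha_2}$, $G_{\alpha_3}$ and $G_\delta$.

Let $y$ be a minus point of $p_1p_2$. Each of $G_\delta$ and $X(y)$ is a group $\Sym(3)$ generated by Siegel involutions in the symplectic group of a non-degenerate $4$-space of $V$. By Lemma~\ref{sp4} and Witt's lemma they are conjugate in $\Sigma$. So $E=C_G(G_\delta)$ is $\Sigma$-conjugate to $E(y)$, and $E=\Sp(W)$ with $\dim W=6$. The group $E$ contains $\sigma$ and $G_{\alpha_1}\times B$, where $B=\gen{G_{\alpha_3},G_{\alpha_4}}\cong\Sp_4(2)$. By Lemma~\ref{sp6three}(iii) there is a non-degenerate plane $W_1\le W$ with $B=\Sp(W_1^\perp)$ and $G_{\alpha_1}=\Sp(W_1)$.

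It follows that the involutions of $G_\beta=\Sp(W_1^\sigma)$ are transvections on $W$. So are those of its $B$-conjugate $G_{\alpha_3}$. By Lemma~\ref{sp4}, therefore, the reversed pair $(\bu_{\alpha_4},\bu_{\alpha_3})$ is the system of type $\mathrm C_2$ given by some hyperbolic basis $f_{\pm2},f_{\pm3}$ of $W_1^\perp$. Put $W_i=\gen{f_i,f_{-i}}$ for $i=2,3$. Since $\sigma$ centralizes $G_{\alpha_3}=\Sp(W_3)$, it is trivial on $W_3$. Since $G_\beta$ commutes with $G_{\alpha_1}$ and $G_{\alpha_3}$, we have $W_1^\sigma=W_2$.

Setting $f_{\pm1}=f_{\pm2}^\sigma$, we obtain a hyperbolic basis of $W$. It gives a system $(\bh,\bu_{\alpha_4},\bu_{\alpha_3})$ of type $\mathrm C_3$ generating $E$. On the indices of this basis $\sigma$ acts as $(1\,2)$, and an involution $\tau\in G_{\alpha_4}$ acts as $(2\,3)$. So $\bh=\bu_{\alpha_4}^{\sigma\tau}$ lies in $\gen{\sigma,G_{\alpha_4}}$, and this group centralizes $G_{\alpha_2}$. Also $(\bu_{\alpha_2},\bu_{\alpha_3},\bu_{\alpha_4})$ is a system of type $\mathrm C_3$ in $\Sigma$. Hence
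$$(\bh,\bu_{\alpha_4},\bu_{\alpha_3},\bu_{\alpha_2})$$
is a system of type $\F_4$, and $P_0=\gen{E,G_{\alpha_2}}\cong\F_4(2)$ by Theorem~\ref{CT}.

As $G_{\alpha_1}\le E$, we have $P_0=\gen{E,\Sigma}=\gen{E(y),\Sigma}\le P$. The minus points are spanned by the vectors with two non-zero coordinates, so $N_\Sigma(J)$ is transitive on them. Thus $P_0$ contains $E(x)$ for every minus point $x$. Each non-singular point $x$ is perpendicular to a minus point, so $P_0$ contains every $X(x)$, and therefore $L_*$. Since $E_1\le P_0$, it follows that $P_0=P$.
\end{proof}

\section{Proof of Theorem~\ref{MT}}

Let $P$ be as in Lemma~\ref{P} and put $H=N_G(P)$. By the definition of $P$ we have $L\le H$. Also $C_G(P)\le C_G(J)=J\le P$, so $C_G(P)=1$.

\begin{lemma}\label{strong}
If $g\in G$ and $3$ divides $|H\cap H^g|$, then $g\in H$.
\end{lemma}

\begin{proof}
We first show that $N_G(x)\le H$ for every point $x$ of $J$. Since an element of $L$ inverts $J$, it is enough to consider $C_G(x)$. If $x$ is non-singular, then $C_G(x)=x\times E(x)\le P$. If $x$ is singular, we may take $x=Z$. The Frattini argument gives $C=RSN_C(S)$. Here $N_C(S)\le L$ by Lemma~\ref{J}, and $R_i\le E(x_{3-i})\le P$. So $C\le H$.

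Now let $x\le H\cap H^g$ have order $3$. By Lemmas~\ref{f4}(i) and \ref{J} and Sylow's theorem, both $x$ and $x^{g^{-1}}$ are $H$-conjugate to points of $J$. As $L$ controls fusion in $J$, they are conjugate in $H$. Hence $g\in HN_G(x)=H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT}]
By Lemmas~\ref{P} and \ref{strong}, Theorem~\ref{embed} applies and gives $G=N_G(P)$. Since $C_G(P)=1$ and $|\Out(P)|=2$, we conclude that $G\cong\F_4(2)$ or $G\cong\Aut(\F_4(2))$.
\end{proof}

\end{document}
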